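\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\swapnumbers
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Proposition}[para]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[para]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\id}{id}

\title{The obstruction to functoriality of HKR isomorphisms}
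\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang proved that the HKR isomorphisms attached to compatible first order splittings of $X\into Y\into S$ are functorial if a certain Bass-Quillen class vanishes. We show that this condition is also necessary, and that it disappears once one of the three isomorphisms is corrected. More generally, we give an exact criterion for functoriality along any morphism of regular embeddings. For an arbitrary diagram of regular embeddings, one quadratic obstruction decides whether the derived self-intersections can be linearized functorially in any way. As an application, the finite groups whose fixed loci always admit such linearizations are exactly the cyclic groups of prime power order.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para Consider a closed embedding $X\into S$ of smooth varieties in characteristic zero, with conormal bundle $C=C_{X/S}=N^\vee_{X/S}$ and first order neighborhood $X^{(1)}_S$. A \emph{lift} of $C$ is an extension of $C$ to a vector bundle on $X^{(1)}_S$. Arinkin and C\u{a}ld\u{a}raru \cite{AC} attach to every lift a Hochschild-Kostant-Rosenberg isomorphism
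$$\bN_{X/S}[-1]\xrightarrow{\ \cong\ }X\times^R_SX$$
over $X$, and they show that there is no such isomorphism if $C$ has no lift. A first order splitting, that is, a retraction $\varphi:X^{(1)}_S\to X$, provides the lift $\varphi^*C$. These isomorphisms are analogues of exponential maps, so one would like them to be functorial.

\para\label{huang} This problem was studied by Huang \cite{H20} for a sequence $X\into Y\into S$. Let $s$, $\pi$, $\varphi$ be first order splittings of $X\into Y$, $Y\into S$, $X\into S$. The map $\pi$ restricts to a retraction $\sigma:X^{(1)}_S\to X^{(1)}_Y$, and the splittings are \emph{compatible} if $\varphi=s\circ\sigma$. They give the vertical maps of
\begin{equation}\label{two}
\vcenter{\xymatrix{
X\times^R_YX\ar[r] & X\times^R_SX\ar[r] & (Y\times^R_SY)|_X\\
\bN_{X/Y}[-1]\ar[r]\ar[u]^{\cong} & \bN_{X/S}[-1]\ar[r]\ar[u]^{\cong} & \bN_{Y/S}|_X[-1].\ar[u]^{\cong}}}
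\end{equation}
The \emph{Bass-Quillen class} $\alpha$, written here for conormal bundles, is the class of the extension
$$0\to C_{X/Y}\otimes C_{Y/S}|_X\to s_*\big(C_{Y/S}|_{X^{(1)}_Y}\big)\to C_{Y/S}|_X\to0 .$$
Theorem A of \cite{H20} says that for compatible splittings the left square of (\ref{two}) commutes, and that the right one commutes if $\alpha=0$.

Three questions remain. Is the condition $\alpha=0$ necessary? Can it be avoided by a better choice of isomorphisms? What happens for diagrams which are not sequences? We answer all three. Smoothness will not be needed: from now on an \emph{embedding} is a regular embedding as in (\ref{conv}).

\para A \emph{morphism of embeddings} $f:(X\into S)\to(X'\into S')$ is a map $S\to S'$ which restricts to a map $f:X\to X'$. It induces a map $f^{(1)}$ of first order neighborhoods and a map $u:f^*C'\to C$ of conormal bundles. Lifts of $C$ and $C'$ give a square
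\begin{equation}\label{sq}
\vcenter{\xymatrix{
X\times^R_SX\ar[r] & (X'\times^R_{S'}X')|_X\\
\bN_{X/S}[-1]\ar[r]^-{u^\vee}\ar[u]^{\cong} & \bN_{X'/S'}|_X[-1].\ar[u]^{\cong}}}
\end{equation}
They also give a class
$$\beta_f\in\Ext^1_X(f^*C',\wedge^2C),$$
the antisymmetric part of the obstruction to extending $u$ to a map between the lifts. It is defined in (\ref{beta}).

\para\textbf{Theorem A.} {\em Let $f$ be a morphism of embeddings, and choose any lifts of $C$ and $C'$.
\begin{enumerate}
\item The square (\ref{sq}) commutes if and only if $\beta_f=0$.
\item Suppose the lifts come from first order splittings $\varphi$ and $\varphi'$, with no compatibility assumed. Let $\delta:f^*\Omega_{X'}\to C$ be the difference $f\varphi-\varphi'f^{(1)}$, and let $\at$ denote the Atiyah class. Then $\beta_f$ is the composite
$$f^*C'\xrightarrow{f^*\at(C')}f^*\Omega_{X'}\otimes f^*C'[1]\xrightarrow{\delta\otimes u}C\otimes C[1]\longrightarrow\wedge^2C[1].$$
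\item For compatible splittings as in (\ref{huang}), the right square of (\ref{two}) commutes if and only if $\alpha=0$.
\end{enumerate}}

In particular functoriality really fails in the example with $\alpha\neq0$ at the end of \cite{H20}. The next theorem shows that the failure is caused only by the choice of the lift $\varphi^*C_{X/S}$.

\para A \emph{linearization} of an embedding is any isomorphism $\bN_{X/S}[-1]\cong X\times^R_SX$ over $X$ which induces the identity on cohomology sheaves. A \emph{diagram} is a functor $a\mapsto(X_a\into S_a)$ from a small category to embeddings. A family of linearizations of its objects is \emph{compatible} if (\ref{sq}) commutes for each arrow. A \emph{coherent linearization} is an equivalence between the two diagrams of derived schemes, so it also includes all higher homotopies; see (\ref{lin}).

\para\textbf{Theorem B.} {\em Let $Y_0\into Y_1\into\dots\into Y_m$ be embeddings, and choose a first order splitting of each $Y_c\into Y_{c+1}$. These splittings determine lifts of all the bundles $C_{Y_a/Y_b}$ whose HKR isomorphisms form a coherent linearization of the diagram $(Y_a\into Y_b)_{a\le b}$. For $b=a+1$ they are the usual lifts.

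In particular, whatever the class $\alpha$ is, both squares of (\ref{two}) commute if the middle vertical map is replaced by the HKR isomorphism of the lift
$$\sigma^*\Big(s^*C_{X/Y}\oplus C_{Y/S}|_{X^{(1)}_Y}\Big).$$}

For a general diagram one might expect a new obstruction in each degree of the symmetric algebra. Only the quadratic one occurs.

\para\textbf{Theorem C.} {\em Let $(X_a\into S_a)$ be any diagram of embeddings.
\begin{enumerate}
\item It has a compatible family of linearizations if and only if every $C_a$ has a lift and, for one (equivalently, every) choice of lifts, the family $(\beta_f)$ is in the image of
$$D:\prod_a\Ext^1_{X_a}(C_a,\wedge^2C_a)\longrightarrow\prod_{f:a\to b}\Ext^1_{X_a}(f^*C_b,\wedge^2C_a),$$
where $D(q)_f=q_a\circ u_f-\wedge^2u_f\circ f^*q_b$.
\item It has a coherent linearization if and only if a canonical class $\omega\in\Ext^2_{X_\bullet}(C_\bullet,\wedge^2C_\bullet)$ vanishes. Here $\Ext$ is taken in the category of modules on the diagram.
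\end{enumerate}
In either case the linearizations, when they exist, can be chosen to be HKR isomorphisms of suitable lifts.}

\para\textbf{Application to orbifolds.} The motivating example in \cite{H20} is the system of fixed loci of a finite group. The vanishing of Bass-Quillen classes of fixed loci is also a hypothesis in the work of C\u{a}ld\u{a}raru and Huang on the orbifold cup product \cite{CH}. Theorems B and C determine the groups for which this system is always unobstructed.

\para\textbf{Theorem D.} {\em Over a field of characteristic zero, the following conditions on a finite group $G$ are equivalent.
\begin{enumerate}
\item $G$ is cyclic of prime power order (possibly trivial).
\item For every smooth variety $S$ with an action of $G$, the diagram of inclusions of fixed loci $(S^H\into S)_{H\le G}$ has a coherent linearization.
\item For $S=\Map(G,\mathbb{P}^1)$, with $G$ permuting the factors, this diagram has a compatible family of linearizations.
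\end{enumerate}}

\para\textbf{Earlier work.} For a single embedding Theorem C is the main theorem of \cite{AC}. The case of Theorem A in which $f$ is the identity and the lifts come from two splittings is due to Huang \cite[Theorem B(2)]{H23}, after the computation in codimension two by Grivaux \cite{GriQ}.

Our main tool is a Koszul complex. In the presence of a first order splitting it is the Atiyah-Kashiwara complex, or a twist of it. Grivaux \cite{GriQ} studied these complexes following Kashiwara and compared them with the construction of \cite{AC}. Our description needs no splitting and is strictly functorial. The idea that a linearization can be replaced by the exponential map of its own $2$-jet has a Lie theoretic precedent in the work of Laurent-Gengoux and Voglaire \cite[Theorem 6.1]{LV}.

There is a second construction of an HKR isomorphism from a splitting \cite{ACH,GriF}. Whether it agrees with that of \cite{AC} is left open in \cite{H20,H23}. We show in Proposition \ref{agree} that the two agree over $X$, so Theorem A applies to both.

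\para\textbf{Plan of the paper.} Section 2 fixes the setting, defines $\omega$ and $\beta_f$, and explains what the results mean for Lie groups. Section 3 constructs the Koszul complex and shows that every linearization has the same quadratic part as an HKR isomorphism. Theorem A is proved in Section 4, Theorems B and C in Section 5, and Theorem D in Section 6.

\para\label{conv}\textbf{Conventions.} We fix an integer $r\ge2$ and a ground ring $k$ in which $r!$ is invertible. All embeddings, including composite ones, are closed and locally defined by a regular sequence of length at most $r$. We regard $X\times^R_SX$ as a derived scheme over $X$ by the second projection. Commutativity of (\ref{two}) and (\ref{sq}) means commutativity up to homotopy over $X$. By (\ref{lin}) this is equivalent to commutativity for the structure complexes in the derived category of $X$, which is what is checked in \cite{H20}.

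\section{Background and the Lie theoretic picture}

We first set up a language which covers embeddings and diagrams at once, and recall the construction of \cite{AC}. Then we define the two obstruction classes.

\para\textbf{Regular pairs.} We work in a topos with enough points. A \emph{regular pair} $(R,I)$ is a sheaf of commutative $k$-algebras with an ideal whose stalks are generated by regular sequences of length at most $r$. We put
$$\cO=R/I,\qquad R_1=R/I^2,\qquad C=I/I^2,\qquad A=\cO\otimes^L_R\cO,\qquad \Lambda=\bigoplus_{n=0}^r\wedge^nC[n].$$
The stalks of $C$ are free. Both $A$ and $\Lambda$ are commutative algebra objects of $D(\cO)$, where $\cO$ acts on the second factor of $A$. A morphism of pairs $(R',I')\to(R,I)$ induces maps $u:C'\to C$, $\Lambda(u):\Lambda'\to\Lambda$ and $F:A'\to A$.

An embedding $i:X\into S$ gives a pair on $X$ with $R=i^{-1}\cO_S$. Then $A$ and $\Lambda$ are the structure complexes of $X\times^R_SX$ and $\bN_{X/S}[-1]$. A morphism of embeddings gives a morphism of pairs on $X$, where the primed objects are pulled back by the exact functor $f^{-1}$. We omit $f^{-1}$ from the notation and use the adjunction $\Ext^*_{\cO'}(M',K)=\Ext^*_X(Lf^*M',K)$ freely.

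A sheaf on a diagram $X_\bullet$ is a family of sheaves $M_a$ on $X_a$, with maps $f^{-1}M_b\to M_a$ for the arrows $f:a\to b$ which are compatible with composition. These sheaves form the total topos of the diagram \cite[VI.5]{I}. Its stalks $(M_a)_x$ detect exactness and commute with tensor products. So a diagram of embeddings gives a single regular pair.

\para\label{adj} For $M\in D(R)$ and $K\in D(\cO)$ we have the adjunction
$$\Hom_{D(\cO)}(M\otimes^L_R\cO,K)=\Hom_{D(R)}(M,K).$$
If $g:A\to K$ is adjoint to $g^\flat:\cO\to K$, then $g\circ F$ is adjoint to the composite $\cO'\to\cO\xrightarrow{g^\flat}K$.

Let $\theta:\cO\to C[1]$ be the morphism $\cO\xleftarrow{\sim}[C\to R_1]\to C[1]$ of $D(R)$, and let $t:A\to C[1]$ be its adjoint. The Koszul complex of a regular sequence shows that $t$ identifies $\cH^{-1}(A)$ with $C$, and that the cohomology algebra of $A$ is the exterior algebra on $C$.

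\para\label{lin}\textbf{Linearizations.} A \emph{linearization} of a regular pair is an isomorphism $h:A\to\Lambda$ of algebra objects of $D(\cO)$ which induces the identity on cohomology. We denote its components by $h_n:A\to\wedge^nC[n]$.

Nothing is lost by working in $D(\cO)$. Indeed $\Lambda$ is the derived symmetric algebra on $C[1]$, so homotopy classes of maps of derived algebras out of $\Lambda$ correspond to morphisms out of $C[1]$ in $D(\cO)$. A map of algebra objects out of $\Lambda$ is also determined by its restriction to $C[1]$, because the multiplication $C[1]^{\otimes n}\to\wedge^nC[n]$ has a section. Applying this to $h^{-1}$, we see that for an embedding we recover the linearizations of the introduction, up to homotopy. For the same reason the square (\ref{sq}) formed with linearizations $h$ and $h'$ commutes if and only if $F\circ h'^{-1}=h^{-1}\circ\Lambda(u)$ in $D(\cO')$, that is,
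\begin{equation}\label{comm}
h\circ F=\Lambda(u)\circ h'.
\end{equation}
A \emph{coherent linearization} of a diagram is a linearization of the pair on its total topos. Restricting it to the objects of the diagram gives a compatible family.

\para\label{ac}\textbf{The construction of Arinkin and C\u{a}ld\u{a}raru.} A \emph{lift} is a flat $R_1$-module $\cN$ with a map $\lambda:\cN\to C$ which induces $\cN/I\cN\cong C$. Regard $C$ as an ideal of $R_1$. The modules $T_n=\cN^{\otimes n}$ with the differential
$$v_1\otimes\dots\otimes v_n\mapsto\lambda(v_1)\,v_2\otimes\dots\otimes v_n$$
form a resolution $T$ of $\cO$. The HKR isomorphism of \cite[Section 1]{AC} is adjoint to $\cO\xleftarrow{\sim}T\to\Lambda$, where the last map is
$$v_1\otimes\dots\otimes v_n\mapsto\tfrac1{n!}\,\lambda(v_1)\wedge\dots\wedge\lambda(v_n)$$
for $n\le r$, and zero for $n>r$.

The following lemma is standard; compare \cite[IV.3.1]{I} and \cite[Section 2]{AC}.

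\begin{Lemma}\label{five}
For every $\cO$-module $K$ there is an exact sequence
$$0\to\Ext^1_\cO(C,K)\to\Ext^1_R(C,K)\xrightarrow{\mu}\Hom_\cO(C\otimes C,K)\xrightarrow{\partial}\Ext^2_\cO(C,K)\to\Ext^2_R(C,K).$$
Here $\mu$ sends an extension to the map $\bar x\otimes c\mapsto x\tilde c$, where $x\in I$ and $\tilde c$ is a local preimage of $c$. If the pair has a linearization, then $\partial=0$.
\end{Lemma}

\begin{proof}
Put $M=C\otimes^L_R\cO$. Then $\cH^0(M)=C$ and $\cH^{-1}(M)=\Tor_1^R(C,\cO)=I\otimes_RC=C\otimes C$. Apply $\Ext^*_\cO(-,K)$ to the triangle $\tau_{\le-1}M\to M\to C$ and use (\ref{adj}). This gives the sequence. The map $\mu$ sends an extension to its connecting map $\Tor^R_1(C,\cO)\to K$, which is given by the stated formula.

By definition $t$ factors as $A\xrightarrow{\theta\otimes1}M[1]\to C[1]$. If $h$ is a linearization, then $h^{-1}|_{C[1]}$ is a section of $t$, so $M\to C$ has a section. Therefore the last map of the sequence is injective, and $\partial=0$.
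\end{proof}

\begin{Definition}
A \emph{skew extension} is an extension of $R$-modules
$$0\to\wedge^2C\xrightarrow{\iota}\cQ\xrightarrow{\lambda}C\to0$$
such that $xv=\iota(\bar x\wedge\lambda(v))$ for $x\in I$ and $v\in\cQ$. In other words, $\mu[\cQ]$ is the wedge product $\wedge:C\otimes C\to\wedge^2C$. We put
$$\omega=\partial(\wedge)\in\Ext^2_\cO(C,\wedge^2C).$$
\end{Definition}

\para\label{torsor} By Lemma \ref{five} a skew extension exists if and only if $\omega=0$, and then the classes $[\cQ]$ form a torsor under $\Ext^1_\cO(C,\wedge^2C)$. A skew extension is killed by $I^2$.

A lift is an extension of $C$ by $I\cN=C\otimes C$. Its pushout along the wedge product is a skew extension, functorially in the lift. Every skew extension $\cQ$ arises in this way. To see this take $\cN=\cQ\times_C(I/I^3)$, an extension of $C$ by $\wedge^2C\oplus\mathrm{Sym}^2C$. The map $\mu[\cN]$ is the natural map $C\otimes C\to\wedge^2C\oplus\mathrm{Sym}^2C$, which is an isomorphism because $2$ is invertible. Hence, on a stalk, preimages of a basis of $C$ form a basis of $\cN$ over $R_1$. So $\cN$ is a lift, and its pushout is $\cQ$.

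\para\label{beta}\textbf{Definition of the class $\beta$.} Consider a morphism of pairs $(R',I')\to(R,I)$ and skew extensions $\cQ'$ and $\cQ$. Put
$$\beta=[\cQ]\circ u-\wedge^2u\circ[\cQ']\in\Ext^1_{R'}(C',\wedge^2C).$$
The map $\mu$ sends both terms to $c_1\otimes c_2\mapsto u(c_1)\wedge u(c_2)$. By Lemma \ref{five}, $\beta$ lies in the subgroup $\Ext^1_{\cO'}(C',\wedge^2C)$. For a morphism of embeddings this group is $\Ext^1_X(f^*C',\wedge^2C)$, and $\beta_f$ is the class $\beta$ for the skew extensions of the two lifts.

By construction, $\beta=0$ if and only if there is an $R'$-linear map of extensions $\cQ'\to\cQ$ which is $u$ on the quotients and $\wedge^2u$ on the kernels.

\para\textbf{The Lie theoretic picture.} This paragraph is motivation and is not used in the proofs. In the dictionary of \cite{H20}, the top row of (\ref{two}) corresponds to $H\to G\to G/H$, the splittings give an $\mathfrak h$-stable decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak n$, and $\alpha$ is the action of $\mathfrak h$ on $\mathfrak n$. For $x\in\mathfrak h$ and $y\in\mathfrak n$ we have
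$$\exp(x+y)H=\exp\big(y+\tfrac12[x,y]+\cdots\big)H.$$
So the action is already visible in the quadratic term, as in Theorem A. The coordinates $\exp(y)\exp(x)$ make both maps linear for any action, as in Theorem B. A skew extension corresponds to an invariant torsion free connection on a homogeneous space. Theorem C reflects the fact that an equivariant map which respects such connections at the origin respects them everywhere, and so commutes with their exponential maps.

\section{The Koszul complex of a skew extension}

In this section we describe HKR isomorphisms by means of skew extensions, and we compute their quadratic parts.

\para Let $\cQ$ be a skew extension, and let $\cK$ be the Koszul complex of $\lambda:\cQ\to C\subset R_1$. This is the commutative dg algebra with $\cK_n=\wedge^n_{R_1}\cQ$ in degree $-n$ and
$$d(v_1\wedge\dots\wedge v_n)=\sum_j(-1)^{j-1}\lambda(v_j)\,v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_n.$$
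Since $\cQ/I\cQ=C$, we have $\cK/I\cK=\Lambda$, with zero differential. Write $\lambda_n:\cK_n\to\wedge^nC$ for the quotient maps.

\begin{Lemma}\label{koszul}
There are exact sequences
$$0\to\wedge^{n+1}C\xrightarrow{\iota_n}\cK_n\xrightarrow{\lambda_n}\wedge^nC\to0$$
such that $\iota_n(\bar x\wedge\lambda_n(v))=xv$ for $x\in I$ and $v\in\cK_n$. For $n\geq1$ the differential on $\cK_n$ is $n\,\iota_{n-1}\lambda_n$. The augmentation $\cK\to\cO$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Multiplication gives a surjection $C\otimes\wedge^nC\to I\cK_n$. We must show that it has the same kernel as the wedge product, and this can be checked on stalks. Preimages of a basis of $C$ give a surjection $\cN\to\cQ$ from a free $R_1$-module. It is an isomorphism modulo $I$, and on $I\cN=C\otimes C$ it is the wedge product. So its kernel $B$ is spanned by the elements $c\otimes c$. Hence $\cK_n$ is the quotient of $\wedge^n\cN$ by the image of $B\otimes\wedge^{n-1}\cN$. This image is the submodule of $I\cdot\wedge^n\cN=C\otimes\wedge^nC$ spanned by the elements $c\otimes(c\wedge\eta)$, which is the kernel of $C\otimes\wedge^nC\to\wedge^{n+1}C$.

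Each of the $n$ terms of $d(v_1\wedge\dots\wedge v_n)$ equals $\iota_{n-1}(\lambda(v_1)\wedge\dots\wedge\lambda(v_n))$. This gives the formula for $d$. For each $n\geq 1$, either $n$ is invertible or $\wedge^nC=0$. So the differential on $\cK_n$ has kernel $I\cK_n$ and image $I\cK_{n-1}$, and the last claim follows.
\end{proof}

We define $h^\cQ:A\to\Lambda$ to be the adjoint of $\cO\xleftarrow{\sim}\cK\to\Lambda$.

\begin{Proposition}\label{hkr}
\begin{enumerate}
\item The map $h^\cQ$ is a linearization.
\item If $\cQ$ comes from a lift $\cN$, then $h^\cQ$ is the HKR isomorphism of $\cN$.
\item We have $h_1^\cQ=t$, and $h^\cQ_2$ is adjoint to $\frac\epsilon2\,[\cQ]\circ\theta$ for a universal sign $\epsilon$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Both $\cK\to\cO$ and $\cK\to\Lambda$ are maps of dg algebras, so $h^\cQ$ is a map of algebras. On a stalk let $P$ be the Koszul resolution of a regular sequence $x_1,x_2,\dots$ generating $I$, with generators $e_j$. Sending $e_j$ to a preimage of $\bar x_j$ in $\cQ$ defines a map of resolutions $P\to\cK$. So $h^\cQ$ is represented by $P\otimes_R\cO\to\Lambda$, $e_j\mapsto\bar x_j$. This is the identification of the cohomology made in (\ref{adj}).

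(2) Define $T\to\cK$ by $v_1\otimes\dots\otimes v_n\mapsto\frac1{n!}v_1\wedge\dots\wedge v_n$ for $n\le r$, and by zero for $n>r$. This is a chain map. Indeed, by Lemma \ref{koszul} both maps $T_n\to\cK_{n-1}$ send $v_1\otimes\dots\otimes v_n$ to
$$\tfrac1{(n-1)!}\,\iota_{n-1}\big(\lambda(v_1)\wedge\dots\wedge\lambda(v_n)\big)$$
if $n\le r$, and both vanish if $n>r$. The chain map commutes with the maps to $\cO$ and to $\Lambda$. Now compare with (\ref{ac}).

(3) The map $\cK\to C[1]$ factors through the resolution $[C\to R_1]$, so $h_1^\cQ=t$. By Lemma \ref{koszul} the map $\cK\to\wedge^2C[2]$ factors through the resolution
$$\big[\wedge^2C\xrightarrow{2\iota}\cQ\xrightarrow{\lambda}R_1\big].$$
This is the splice of an extension with class $\frac12[\cQ]$ and the extension defining $\theta$. The sign $\epsilon$ depends only on the convention which relates splicing to composition.
\end{proof}

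\begin{Proposition}\label{jet}
For every linearization $h$ of a regular pair there is a skew extension $\cQ$ such that $h_2=h_2^\cQ$.
\end{Proposition}

\begin{proof}
By Lemma \ref{five} we have $\omega=0$, so there is a skew extension $\cQ_0$. Put $h^0=h^{\cQ_0}$, and consider the components $\wedge^nC[n]\to\wedge^2C[2]$ of the automorphism $h\circ(h^0)^{-1}$ of $\Lambda$. For $n=0$ the component is zero, because the automorphism preserves the unit. For $n>2$ it is zero, because negative $\Ext$ groups between modules vanish. For $n=2$ it is the identity, because the automorphism is the identity on cohomology. For $n=1$ it is some $q\in\Ext^1_\cO(C,\wedge^2C)$. Thus
$$h_2=h_2^0+q\circ t.$$
By Proposition \ref{hkr}(3) this is adjoint to $\frac\epsilon2([\cQ_0]+2\epsilon q)\circ\theta$. By (\ref{torsor}) there is a skew extension $\cQ$ with class $[\cQ_0]+2\epsilon q$.
\end{proof}

\para We close this section by comparing the two constructions mentioned in the introduction. Let $i:X\into S$ be an embedding of smooth varieties in characteristic zero with a first order splitting $\varphi$. The isomorphism of \cite{ACH,GriF}, in the form recalled in \cite[Section 2]{H20}, is the composite
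\begin{equation}\label{second}
\bN_{X/S}[-1]\to\mathbb{T}_S|_X[-1]\cong S\times^R_{S\times S}X\to S\times^R_{S\times S}(X\times X)=X\times^R_SX.
\end{equation}
The first map is given by $\varphi$. The second is the HKR isomorphism of the diagonal $\Delta$ of $S$ for the splitting $p_1$. We identify the conormal bundle of $\Delta$ with $\Omega_S$ by $da=p_2^*a-p_1^*a$.

\begin{Proposition}\label{agree}
Over $X$, the map (\ref{second}) is the HKR isomorphism of the lift $\varphi^*C$.
\end{Proposition}

\begin{proof}
Let $\cK^\Delta$ and $\cK$ be the Koszul complexes attached to $(\Delta,p_1)$ and $(i,\varphi)$. The splitting gives the retraction $\Omega_S|_X\to C$, $da\mapsto a-\varphi^*(a|_X)$. By Proposition \ref{hkr}(2), the map $\cO_\Delta\otimes^L_{\cO_{S\times S}}\cO_{X\times X}\to\Lambda$ defined by (\ref{second}) is adjoint to
$$\cO_\Delta\xleftarrow{\sim}\cK^\Delta\to\bigoplus_n\wedge^n\Omega_S|_X[n]\to\Lambda .$$
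We restrict first to $X\times S$ and then to $X\times X$. By Lemma \ref{koszul} the terms of $\cK^\Delta$ are flat over $S$ via $p_1$, so the first step gives the resolution $\cK^\Delta|_{X\times S}$ of $\cO_X$. The second step is $-\otimes^L_{\cO_S}\cO_X$, with $\cO_S$ acting via $p_2$. Hence (\ref{second}) is adjoint, in the sense of (\ref{adj}), to $\cO_X\xleftarrow{\sim}\cK^\Delta|_{X\times S}\to\Lambda$.

Let $\nu:X^{(1)}_S\to S$ be the inclusion. The map $(i\varphi,\nu):X^{(1)}_S\to S\times S$ lands in the first order neighborhood of $\Delta$. It intertwines $\varphi$ with $p_1$, and on conormal bundles it induces the retraction above. So it gives a map of lifts, and hence a map $\cK^\Delta\to\cK$. This map factors through $\cK^\Delta|_{X\times S}$, is $\cO_S$-linear via $p_2$, and commutes with the maps to $\cO_X$ and to $\Lambda$. So (\ref{second}) is also adjoint to $\cO_X\xleftarrow{\sim}\cK\to\Lambda$.
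\end{proof}

\section{The proof of Theorem A}

We prove the criterion in a stronger form, which allows arbitrary linearizations in one direction. Then we compute $\beta$ for split embeddings.

\begin{Proposition}\label{main}
Consider a morphism of regular pairs and skew extensions $\cQ'$ and $\cQ$, with class $\beta$.
\begin{enumerate}
\item If $\beta=0$, then $h^{\cQ}\circ F=\Lambda(u)\circ h^{\cQ'}$.
\item Let $h$ and $h'$ be any linearizations with $h_2=h_2^\cQ$ and $h_2'=h_2^{\cQ'}$. Then
$$h_2\circ F-\wedge^2u\circ h'_2=\tfrac\epsilon2\,\beta\circ t'.$$
If $h$ and $h'$ satisfy (\ref{comm}), then $\beta=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By (\ref{beta}) there is an $R'$-linear map $\cQ'\to\cQ$ over $u$. It induces a commutative diagram of dg $R'$-algebras
$$\xymatrix{
\cO'\ar[d] & \cK'\ar[l]_\sim\ar[r]\ar[d] & \Lambda'\ar[d]^{\Lambda(u)}\\
\cO & \cK\ar[l]_\sim\ar[r] & \Lambda.}$$
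The claim follows by the adjunction (\ref{adj}).

(2) The map $R'_1\to R_1$ shows that the composite $\cO'\to\cO\xrightarrow{\theta}C[1]$ is $u\circ\theta'$. By (\ref{adj}) and Proposition \ref{hkr}(3), the left hand side is therefore adjoint to
$$\tfrac\epsilon2\big([\cQ]\circ u-\wedge^2u\circ[\cQ']\big)\circ\theta'=\tfrac\epsilon2\,\beta\circ\theta'.$$
Since $\beta$ is a morphism of $D(\cO')$, the adjoint of $\beta\circ\theta'$ is $\beta\circ t'$. This proves the formula. If (\ref{comm}) holds, then $\beta\circ t'=0$. The map $t'$ has the section $h'^{-1}|_{C'[1]}$, so $\beta=0$.
\end{proof}

\para Let $E$ be a vector bundle on $X'$. On the first order neighborhood of the diagonal of $X'$ we have the sequence $0\to\Omega_{X'}\otimes E\to p_2^*E\to E\to0$. Regarded as a sequence of $\cO_{X'}$-modules via $p_1$, it defines the Atiyah class $\at(E)$.

Let $Z$ be a square zero thickening of $X$ with ideal $J$, and let $g_1,g_2:Z\to X'$ be two extensions of a map $f:X\to X'$. Their difference is the map
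$$\delta(g_1,g_2):f^*\Omega_{X'}\to J,\qquad da\mapsto g_2^*a-g_1^*a.$$
For $f=\id$ the following lemma is \cite[Proposition 3.1]{H23}, and the proof is the same.

\begin{Lemma}\label{atiyah}
Regard $0\to J\otimes f^*E\to g_2^*E\to f^*E\to0$ as a sequence of $f^{-1}\cO_{X'}$-modules via $g_1$, and pull it back along $f^{-1}E\to f^*E$. The resulting class in $\Ext^1_X(f^*E,J\otimes f^*E)$ is $(\delta(g_1,g_2)\otimes1)\circ f^*\at(E)$.
\end{Lemma}

\begin{proof}
The map $(g_1,g_2)$ lands in the first order neighborhood of the diagonal. Pulling back sections gives a morphism from $f^{-1}$ of the Atiyah sequence to the given sequence. It is linear for the actions via $p_1$ and $g_1$. It is the natural map on the quotients and $\delta(g_1,g_2)\otimes1$ on the kernels.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) follows from Propositions \ref{hkr}(2) and \ref{main}, together with (\ref{lin}).

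For part (2) put $g_1=\varphi'f^{(1)}$ and $g_2=f\varphi$, so that $\delta=\delta(g_1,g_2)$. The two terms in the definition of $\beta$ are represented by extensions of $R_1'$-modules, and their Baer difference is an extension of $\cO'$-modules. Restrict scalars along $\varphi'^*:\cO'\to R'_1$. This does not change the Baer difference, and it splits $\cQ'$. So $\beta$ is the class of the pullback of $\cQ$ along $u$, regarded as an $\cO'$-module via $g_1$. The composite
$$g_2^*C'=\varphi^*f^*C'\xrightarrow{\varphi^*u}\varphi^*C\to\cQ$$
is a map of extensions. It is $u$ on the quotients and $\wedge\circ(1\otimes u)$ on the kernels. Lemma \ref{atiyah} now gives
$$\beta_f=\wedge\circ(\delta\otimes u)\circ f^*\at(C').$$

For part (3) let $f:X\to Y$ and $e:X^{(1)}_Y\to Y$ be the inclusions. The right square of (\ref{two}) comes from the morphism $(X\into S)\to(Y\into S)$, for which $g_1=e\sigma$ and $g_2=fs\sigma$. Let $\sigma^\sharp:C_{X/Y}\to C_{X/S}$ be the map induced by $\sigma$. Then
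$$\delta=\sigma^\sharp\circ\delta(e,fs)=-\sigma^\sharp\circ\delta(fs,e).$$
Lemma \ref{atiyah}, applied to $Z=X^{(1)}_Y$ and the pair $(fs,e)$, says that $(\delta(fs,e)\otimes1)\circ f^*\at(C_{Y/S})=\alpha$. By part (2),
$$\beta_f=-\wedge\circ\,(\sigma^\sharp\otimes u)\circ\alpha .$$
Since $\sigma$ is a retraction, $\sigma^\sharp$ splits the conormal sequence
$$0\to C_{Y/S}|_X\xrightarrow{u}C_{X/S}\to C_{X/Y}\to0.$$
Hence $\wedge\circ(\sigma^\sharp\otimes u)$ identifies $C_{X/Y}\otimes C_{Y/S}|_X$ with a direct summand of $\wedge^2C_{X/S}$. So $\beta_f=0$ if and only if $\alpha=0$.
\end{proof}

For the left square of (\ref{two}) with compatible splittings we have $g_1=\varphi|_{X^{(1)}_Y}=s=g_2$. So $\delta=0$, which recovers the remaining statement of \cite[Theorem A]{H20}.

\section{The proofs of Theorems B and C}

For a flag we construct a lift on the whole diagram. For a general diagram we combine Propositions \ref{jet} and \ref{main}.

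\begin{proof}[Proof of Theorem B]
Let $Z_{ab}$ be the first order neighborhood of $Y_a$ in $Y_b$, and let $C_{ab}\subset\cO_{Z_{ab}}$ be the conormal bundle. The diagram has an arrow $(a,b)\to(a',b')$ whenever $a\le a'$ and $b\le b'$, and then $Z_{ab}\subset Z_{a'b'}$. Write $\pi_c:Z_{c,c+1}\to Y_c$ for the given splittings.

We define retractions $\rho_c:Z_{cm}\to Z_{c,c+1}$ by descending induction:
$$\rho_{m-1}=\id,\qquad\rho_{c-1}=(\pi_c\circ\rho_c)|_{Z_{c-1,m}}.$$
This makes sense for the following reason. The map $\pi_c\rho_c:Z_{cm}\to Y_c$ is the identity on $Y_c$. In particular it is the identity on $Y_{c-1}$, so it sends the first order neighborhood $Z_{c-1,m}$ into $Z_{c-1,c}$. It is also the identity on $Z_{c-1,c}\subset Y_c$.

Put $\cN_c=\rho_c^*\pi_c^*C_{c,c+1}$, a vector bundle on $Z_{cm}$. Let $\lambda_c:\cN_c\to\cO_{Z_{cm}}$ be the pullback by $\rho_c$ of the map $\pi_c^*C_{c,c+1}\to C_{c,c+1}\subset\cO_{Z_{c,c+1}}$. The restriction of $\lambda_c$ to $Y_c$ is zero. So we can define
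$$\cN_{ab}=\bigoplus_{a\le c<b}\cN_c|_{Z_{ab}},\qquad\lambda=\sum_c\lambda_c:\cN_{ab}\to C_{ab}.$$

We check by induction on $b$ that $\lambda$ induces an isomorphism $\cN_{ab}|_{Y_a}\cong C_{ab}$. Both sides are zero for $b=a$. For $b>a$ consider the conormal sequence
$$0\to C_{b-1,b}|_{Y_a}\to C_{ab}\to C_{a,b-1}\to0.$$
The summand $c=b-1$ maps isomorphically onto the kernel, because $\rho_{b-1}$ is the identity on $Z_{b-1,b}\supset Z_{ab}$. The sum of the other summands maps isomorphically onto $C_{a,b-1}$ by induction. Thus $\cN_{ab}$ is a lift.

For an arrow $(a,b)\to(a',b')$ define $\cN_{a'b'}|_{Z_{ab}}\to\cN_{ab}$ to be the inclusion on the summands with $c<b$ and zero on the summands with $c\ge b$. These maps are compatible with composition. They commute with $\lambda$, because for $c\ge b$ the map $\lambda_c$ vanishes on $Z_{ab}\subset Y_c$. So the $\cN_{ab}$ form a lift for the pair on the total topos. By Proposition \ref{hkr} it defines a coherent linearization, whose restriction to each object is the HKR isomorphism of $\cN_{ab}$.

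Finally $\cN_{c,c+1}=\pi_c^*C_{c,c+1}$. For the flag $X\into Y\into S$ we have $\rho_0=\sigma$, and $\cN_{02}$ is the lift in the statement.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) By (\ref{torsor}) and Proposition \ref{hkr}(2) we may use skew extensions in place of lifts. Replacing each $[\cQ_a]$ by $[\cQ_a]+q_a$ changes $(\beta_f)$ by $D(q)$. So the class of $(\beta_f)$ in the cokernel of $D$ is independent of the choices. It is zero if and only if the $\cQ_a$ can be chosen so that all $\beta_f$ vanish. In that case the HKR isomorphisms $h^{\cQ_a}$ are compatible by Proposition \ref{main}(1).

Conversely let $(h^a)$ be any compatible family of linearizations. By Proposition \ref{jet} there are skew extensions $\cQ_a$ with $h^a_2=h^{\cQ_a}_2$. For these, every $\beta_f$ vanishes by Proposition \ref{main}(2).

(2) Let $\omega$ be the class of the regular pair on the total topos. If there is a coherent linearization, then $\omega=0$ by Lemma \ref{five}. If $\omega=0$, then by (\ref{torsor}) there is a skew extension $\cQ$ on the total topos, and it comes from a lift. By Proposition \ref{hkr}, $h^\cQ$ is a coherent linearization which restricts to an HKR isomorphism on each object.
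\end{proof}

\para The assumption on $r!$ cannot simply be omitted from Theorem C. A diagonal embedding is split, so its conormal bundle has a lift. However, in positive characteristic there are smooth projective varieties whose HKR spectral sequence does not degenerate \cite{ABM}, and their diagonals have no linearization.

\section{The proof of Theorem D}

We first treat cyclic groups of prime power order. For every other group we compute the obstruction of Theorem C in an example and show that it is not zero. In this section $k$ is a field of characteristic zero.

\para Suppose $G$ is cyclic of prime power order. Its subgroups form a chain $G=H_0\supset\dots\supset H_m=1$, so the smooth fixed loci $Y_c=S^{H_c}$ form a flag. Averaging over $H_c$ retracts $T_S|_{Y_c}$, and hence $T_{Y_{c+1}}|_{Y_c}$, onto $T_{Y_c}$. This is a first order splitting of $Y_c\into Y_{c+1}$. So (1) implies (2) by Theorem B. Clearly (2) implies (3).

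Conversely, suppose the subgroups of a nontrivial finite group form a chain. Then any element outside the unique maximal subgroup is a generator, and a cyclic group with only one maximal subgroup has prime power order. So it remains to prove the following.

\begin{Proposition}
Let $H_1,H_2\le G$ be subgroups, neither of which contains the other. Let $M=\mathbb{P}^1$, and let $G$ act on $S=\Map(G,M)$ by right translation of the argument. Put $X=S^G$ and $Y_j=S^{H_j}$. Then the diagram
$$(Y_1\into S)\xleftarrow{f_1}(X\into S)\xrightarrow{f_2}(Y_2\into S)$$
has no compatible family of linearizations.
\end{Proposition}

\begin{proof}
We have $X=M$ and $Y_j=\Map(G/H_j,M)$. Let $V$ be the algebra of functions $G\to k$. Let $V_j\subset V$ be the subalgebra of functions on $G/H_j$, and let $W\subset V$ be the subspace of functions vanishing at $1$. Then
$$T_S|_X=T_M\otimes V,\quad T_{Y_j}|_X=T_M\otimes V_j,\quad N_{X/S}=T_M\otimes W,\quad N_{Y_j/S}|_X=T_M\otimes V/V_j.$$
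The space $H^1(M,\Omega_M)$ is one dimensional. It is spanned by $\at(\Omega_M)$, because $\Omega_M$ has nonzero degree. We identify it with $k$ by sending $-\at(\Omega_M)$ to $1$. Then for finite dimensional vector spaces $U$ and $U'$,
\begin{equation}\label{ident}
\Ext^1_M\big(\Omega_M\otimes U^\vee,\wedge^2(\Omega_M\otimes U'^\vee)\big)=\Hom(\wedge^2U',U).
\end{equation}

We split $X\into S$ by evaluation at $1$. We split $Y_j\into S$ by restriction to a set of representatives of $G/H_j$. The differential of this last splitting along $X$ is given by a projection $e_j:V\to V_j$. So the dual of the map $\delta$ attached to $f_j$ is given by $-e_j:W\to V_j$.

Let $p_c:Y_j\to M$ be the projection indexed by a coset $c$, and let $k^c$ be the space of functions on $c$. Then
$$C_{Y_j/S}=\bigoplus_{c\in G/H_j}p_c^*\Omega_M\otimes(k^c/k)^\vee,\qquad V/V_j=\bigoplus_{c\in G/H_j}k^c/k.$$
The Atiyah class of $p_c^*\Omega_M$ is the pullback of $\at(\Omega_M)$, and the differential of $p_c$ along $X$ is evaluation at $c$. Hence $\at(C_{Y_j/S})|_X$ is $\at(\Omega_M)$ times the multiplication map $V_j\otimes V/V_j\to V/V_j$. By Theorem A(2), under (\ref{ident}) we have
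$$\beta_{f_j}(v,w)=e_j(v)\,w-e_j(w)\,v\in V/V_j\qquad(v,w\in W).$$

Suppose that a compatible family exists. By Theorem C(1) and (\ref{ident}) there are maps $q:\wedge^2W\to W$ and $q_j:\wedge^2(V/V_j)\to V/V_j$ such that
$$\beta_{f_j}(v,w)=q(v,w)-q_j(v,w)\quad\text{in }V/V_j.$$
Take $v\in V_1\cap W$ and $w\in V_2\cap W$. Then $q_1(v,w)=0$ and $q_2(v,w)=0$. Moreover $e_1(v)=v$ and $e_1(w)v\in V_1$, while $e_2(w)=w$ and $e_2(v)w\in V_2$. So
$$q(v,w)\equiv vw\pmod{V_1},\qquad q(v,w)\equiv-vw\pmod{V_2}.$$
Therefore $2vw\in V_1+V_2$. Since $V_j=k\oplus(V_j\cap W)$, it follows that $V_1V_2\subset V_1+V_2$.

Every coset of $H_1\cap H_2$ is the intersection of a coset of $H_1$ with a coset of $H_2$. So the span of $V_1V_2$ has dimension $n=[G:H_1\cap H_2]$. On the other hand $H_1\cap H_2$ is a proper subgroup of both $H_j$, so $\dim V_j\le n/2$. Both $V_j$ contain the constants, so $\dim(V_1+V_2)\le n-1$. This is a contradiction.
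\end{proof}

The smallest example is $G=\mathbb{Z}/2\times\mathbb{Z}/2$ acting on $(\mathbb{P}^1)^4$. By Theorem B each of the two arrows can be made linear on its own, but no choice of linearizations makes both linear.

\begin{thebibliography}{ABM21}

\bibitem[ABM21]{ABM} B. Antieau, B. Bhatt, and A. Mathew, \emph{Counterexamples to Hochschild-Kostant-Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021), e49.

\bibitem[AC12]{AC} D. Arinkin and A. C\u{a}ld\u{a}raru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. \textbf{231} (2012), 815--842.

\bibitem[ACH19]{ACH} D. Arinkin, A. C\u{a}ld\u{a}raru, and M. Hablicsek, \emph{Formality of derived intersections and the orbifold HKR isomorphism}, J. Algebra \textbf{540} (2019), 100--120.

\bibitem[CH21]{CH} A. C\u{a}ld\u{a}raru and S. Huang, \emph{The cup product in orbifold Hochschild cohomology}, arXiv:2101.06276.

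\bibitem[Gri14a]{GriQ} J. Grivaux, \emph{The Hochschild-Kostant-Rosenberg isomorphism for quantized analytic cycles}, Int. Math. Res. Not. (2014), arXiv:1109.0739.

\bibitem[Gri14b]{GriF} J. Grivaux, \emph{Formality of derived intersections}, Doc. Math. \textbf{19} (2014), 1003--1016.

\bibitem[H20]{H20} S. Huang, \emph{Functoriality of HKR isomorphisms}, arXiv:2002.00017.

\bibitem[H23]{H23} S. Huang, \emph{When are two HKR isomorphisms equal?}, Adv. Math. \textbf{431} (2023), 109246.

\bibitem[I71]{I} L. Illusie, \emph{Complexe cotangent et d\'eformations I, II}, Lecture Notes in Math. \textbf{239}, \textbf{283}, Springer (1971, 1972).

\bibitem[LV15]{LV} C. Laurent-Gengoux and Y. Voglaire, \emph{Invariant connections and PBW theorem for Lie groupoid pairs}, arXiv:1507.01051.

\end{thebibliography}
\end{document}
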